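# Confinement and Collapse of Superfluid Vortices on Cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether vortices in a superfluid film can reach the apex of a cone with total angle $2\pi/\alpha$, allowing any $\alpha>0$ and any number of vortices. Identical vortices never collide or reach the apex in finite time if $\alpha>1/2$. This threshold is sharp: for $\alpha=1/n$, one additional vortex can drive $n$ of them into the apex. With unequal charges of one sign, such a collapse can occur precisely when $\alpha<1$. We give a necessary and sufficient condition for three vortices of one sign, and for two vortices of any signs. We also exhibit a collapse of three singly quantized vortices on an ordinary cone.

## I. Introduction

On a plane, vortices that circulate in the same sense never collide, because the conservation of energy and angular momentum keeps them apart [1]. A curved substrate gives each vortex a position-dependent self-energy [2,3], which can upset this argument. The cone is the simplest test case, since all of its Gaussian curvature sits at one point.

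Massignan and Fetter [4] studied cones of total angle $2\pi/\alpha$ with $\alpha\ge1$. They showed that one vortex circles the apex at constant distance, and they analyzed two vortices with the help of two conserved quantities. The range $0<\alpha<1$ was left as a conjecture. Here we take $N$ point vortices with charges $q_j$ and any $\alpha>0$, and we ask when the motion ends in a *singularity* at a finite time $T$.

Call a set $S$ of vortices *resonant* if

$$
\alpha\Big(\sum_{j\in S}q_j\Big)^2=\sum_{j\in S}q_j^2 .\tag{1}
$$

We prove the following results.

1. **Identical vortices.** For $\alpha>1/2$, every motion of any number of identical vortices exists for all time. For $\alpha=1/n$ with integer $n\ge2$, and for every $N\ge n+1$, there are motions in which $n$ vortices reach the apex together. More generally, for $N\ge3$ positive charges with $g=q_{\max}/q_{\min}\le2$, the largest $\alpha$ that admits a singularity is $\alpha_*=(1+g^2)/(1+g)^2$.

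2. **Arbitrary positive charges.** No singularity occurs for $\alpha\ge1$. For every $\alpha<1$, one occurs for a suitable set of $\lceil1/\alpha\rceil+1$ charges. Three positive vortices admit a singularity if and only if two of them form a resonant pair.

3. **Form of the singularity.** For positive charges, every singularity is the collapse of a proper subset $S$ onto the apex, with radius $O[(T-t)^{1/(2-\alpha)}]$. If $S$ is a pair, or if it collapses on a single length scale, then $S$ is resonant. Conversely, almost every resonant set can be driven to collapse, with exactly this exponent.

4. **Charges of both signs.** Two vortices admit a singularity if and only if they are resonant and have opposite signs. Three vortices with charges $(1,1,-1)$ can collapse on the ordinary cone $\alpha=3$.

Section II sets up the dynamics. Section III restricts the possible singularities for charges of one sign, and Sec. IV constructs them. Section V treats charges of both signs, and Sec. VI discusses earlier work and what remains open. An adiabatic invariant is derived in the Appendix.

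## II. Vortices on a cone of arbitrary angle

### A. Geometry of ordinary and hyperbolic cones

The metric of the cone is $dr^2+r^2d\theta^2$, with $\theta$ defined modulo $2\pi/\alpha$. Reference [4] asked whether a real surface has this metric when $\alpha<1$. It does, provided that axial symmetry is given up.

Let $\hat{\mathbf e}(\theta)$ be a smooth simple closed curve of length $2\pi/\alpha$ on the unit sphere, parametrized by arc length. A sufficiently wavy equator provides any length above $2\pi$. The surface $\mathbf r=r\,\hat{\mathbf e}(\theta)$ then has the required metric. Such *hyperbolic cones* are familiar in elasticity and in liquid crystals [5,6].

The local flat coordinate is $z=re^{i\theta}$. For every $\alpha>0$, the map $Z=z^\alpha=r^\alpha e^{i\phi}$ sends the cone conformally onto the plane.

### B. Complex potential and equations of motion

We set $\hbar/M=1$, where $M$ is the particle mass. The complex potential is $\sum_kq_k\ln(Z-Z_k)$, with no circulation pinned at the apex. As in Ref. [4], each vortex moves with the local flow after its own pole in $z$ is subtracted. This gives

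$$
iq_j\dot{\bar z}_j=\frac{\partial W}{\partial z_j},\qquad
W=\sum_{j<k}q_jq_k\ln(Z_j-Z_k)+\beta\sum_jq_j^2\ln Z_j ,\tag{2}
$$

where $\beta=(\alpha-1)/(2\alpha)$. For one unit vortex, $\dot\phi=\alpha(\alpha-1)/(2r^2)$. The precession law of Ref. [4] therefore holds for $\alpha<1$, with the reversed sense anticipated there.

A mirror reflection reverses time, so it suffices to study forward motion. For $\alpha=1$ the apex is a regular point and the planar theory applies [1]. From here on we assume $\alpha\neq1$.

### C. Energy and angular momentum

Equation (2) is Hamiltonian, with conserved $H=\operatorname{Re}W$. The physical energy is a negative multiple of $H$, plus a constant.

Let $W_S$ be the function $W$ for a subset $S$ alone, and let $H_S=\operatorname{Re}W_S$. Under $Z_j\to\lambda Z_j$, the function $W_S$ changes by $\gamma_S\ln\lambda$, where

$$
\gamma_S=\sum_{j<k\in S}q_jq_k+\beta\sum_{j\in S}q_j^2
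=\frac12\Big[\Big(\sum_{j\in S}q_j\Big)^2-\frac1\alpha\sum_{j\in S}q_j^2\Big].\tag{3}
$$

Thus resonance means $\gamma_S=0$.

The quantity $L_S=\sum_{j\in S}q_jr_j^2$ obeys

$$
\dot L_S=2\alpha\sum_{j\in S}\sum_{k\notin S}q_jq_k\operatorname{Im}\frac{Z_j}{Z_j-Z_k}.\tag{4}
$$

In particular, the total $L=\sum_jq_jr_j^2$ is conserved.

Below, $C$ and $c$ denote positive constants that may change from line to line. The notation $a\asymp b$ means $cb\le a\le Cb$. For $r_j\le r_k$, the geodesic distance between two vortices satisfies

$$
d_{jk}\asymp r_kD_{jk},\qquad D_{jk}=|1-Z_j/Z_k|\le2 .\tag{5}
$$

Indeed, $d_{jk}/(r_kD_{jk})$ extends to a positive continuous function of $Z_j/Z_k$ on the closed unit disk.

## III. Confinement of vortices with one sign

In this section all $q_j>0$, and we suppose that a motion cannot be continued past a finite time $T$.

### A. Structure of a singularity

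Conservation of $L$ bounds all the radii. We first show that each vortex has a limiting position, adapting a planar argument [7].

Let $f$ be a smooth function on the cone that is constant near the apex. In $\frac{d}{dt}\sum_jq_jf(z_j)$, only pairs that are close together inside the support of $\nabla f$, or next to it, can contribute large terms. Their two singular contributions combine into an expression bounded by

$$
q_jq_k\,\frac{|\nabla f(z_j)-\nabla f(z_k)|}{|z_j-z_k|}\le C .
$$

Hence $\sum_jq_jf(z_j)$ converges as $t\to T$. Such functions are dense among the continuous functions on a bounded part of the cone, so the measure $\sum_jq_j\delta_{z_j}$ has a weak limit with finite support. Since the charges are positive, every limit point of a trajectory lies in this support. The set of limit points of a trajectory is connected, so each $z_j$ converges.

Suppose that several vortices converge to one point away from the apex. In a flat chart, their velocities consist of the planar mutual interaction and a common velocity field that is uniformly Lipschitz. The planar part conserves $\mathcal I=\sum q_jq_k|z_j-z_k|^2$, where the sum runs over this group. Thus $|\dot{\mathcal I}|\le C\mathcal I$, and $\mathcal I$ cannot vanish in finite time. Such a collision is impossible.

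It follows that a nonempty set $S$ converges to the apex, while the other vortices converge to distinct regular points. Since $L>0$, the set $S$ does not contain all the vortices. Moreover $H-H_S$ has a finite limit, so

$$
H_S\ \text{remains bounded as }t\to T.\tag{6}
$$

If $\alpha>1$, every term of $H_S$ tends to $-\infty$, contradicting (6). If $S$ has one member, $H_S=\beta q_j^2\ln|Z_j|$ also diverges. A singularity therefore requires

$$
\alpha<1,\qquad 2\le|S|\le N-1 .
$$

Equation (4) gives $|\dot L_S|\le CL_S^{\alpha/2}$. Integrating up to $T$ yields

$$
\max_{j\in S}r_j\le C\,(T-t)^{1/(2-\alpha)} .\tag{7}
$$

We say that the collapse has a *single scale* if, along some sequence $t\to T$, all $r_j$ and $d_{jk}$ in $S$ are comparable to one length $\rho$. In that case $H_S=\alpha\gamma_S\ln\rho+O(1)$, and (6) forces $\gamma_S=0$.

### B. Collapse of a pair

For $\alpha<1$, the energy alone does not exclude a collapse on several scales. The attraction of the apex can compensate the repulsion between vortices. We need the following additional fact, proved in the Appendix.

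> **Adiabatic barrier.** Let $\delta\le\Delta$ be the two smallest distances among the $N+1$ points formed by the vortices and the apex, and fix $0<\kappa<1$. No motion has $\delta\to0$ at a finite time while $\Delta\ge\delta^{1-\kappa}$.

Let $S=\{1,2\}$, labeled at each time so that $r_1\le r_2$. Then

$$
H_S=q_1q_2\ln D_{12}+\alpha|\beta|q_1^2\ln(r_2/r_1)+\alpha\gamma_S\ln r_2 .
$$

The first term is bounded above and the second is nonnegative. There are two nonresonant cases.

- If $\gamma_S>0$, condition (6) gives $r_1\le Cr_2^{1+c}$, and therefore $d_{12}\asymp r_2$.
- If $\gamma_S<0$, it gives $d_{12}\le Cr_2^{1+c}$, and therefore $r_1\asymp r_2$.

Each case contradicts the adiabatic barrier. A collapsing pair must therefore be resonant, whatever the value of $N$.

### C. Confinement of any number of vortices

Now let $g=q_{\max}/q_{\min}\le2$ and $\alpha_*<\alpha<1$. Since $\alpha_*$ is the largest value of $(q_j^2+q_k^2)/(q_j+q_k)^2$, every pair satisfies

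$$
q_jq_k+\beta(q_j^2+q_k^2)>0 .
$$

Sum this inequality over the pairs in any set $S'$ with at least two members. Because $\beta<0$, the result implies $\gamma_{S'}>0$. Let $\gamma_{\min}$ be the smallest of these numbers.

At each time, order the vortices so that $r_1\le\dots\le r_N$, and write $\gamma_k=\gamma_{\{1,\dots,k\}}$. Summation by parts gives the identity

$$
H=\sum_{j<k}q_jq_k\ln D_{jk}+\alpha\sum_{k<N}\gamma_k\ln\frac{r_k}{r_{k+1}}+\alpha\gamma_N\ln r_N .
$$

Here $r_N\asymp\sqrt L$, and only $\gamma_1$ is negative. Put $b=-\alpha\gamma_1=(1-\alpha)q_1^2/2$. For every pair $j<k$, conservation of $H$ implies

$$
b\ln\frac{r_2}{r_1}\ \ge\ \alpha\gamma_{\min}\ln\frac1{r_2}+q_jq_k\ln\frac1{D_{jk}}-C .\tag{8}
$$

Both variable terms on the right are bounded below. Keeping only the first gives $r_2/r_1\ge c\,r_1^{-\kappa_1}$ for some $\kappa_1>0$. Keeping only the second gives $D_{jk}\ge c\,(r_1/r_2)^{b/(q_jq_k)}$, where

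$$
\frac{b}{q_jq_k}\le\frac{(1-\alpha)g^2}{2}<\frac{g^3}{(1+g)^2}\le\frac89 .
$$

With Eq. (5), these bounds yield

$$
d_{jk}\ge c\,r_1(r_2/r_1)^{1/9}\ge c\,r_1^{1-\kappa_1/9}.
$$

At a singularity $r_1\to0$. Every other distance then exceeds $r_1^{1-\kappa}$ for some $\kappa>0$, which the adiabatic barrier forbids. Hence **no singularity occurs for $\alpha>\alpha_*$, for any $N$**. For identical vortices, $\alpha_*=1/2$.

## IV. Collapse of vortices with one sign

We now take a resonant set $S=\{1,\dots,n\}$ of positive charges, with $n\ge2$. In isolation it cannot collapse, because it conserves $L_S$. It can, however, rest in equilibrium at any size. We show that a distant vortex can push it through this family of equilibria and into the apex.

### A. Stationary clusters

An equilibrium is a critical point $Z_j=A_j$ of $W_S$. By resonance, $\lambda A_j$ is also an equilibrium. We call the equilibrium *nondegenerate* if this scaling is the only null direction of the complex Hessian of $W_S$. Its dipole moment is $M_1=\sum_jq_jA_j$.

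Take $m=n-1$ unit charges, and one charge $q\in(0,1]$ placed at $A_n=1$. Resonance requires

$$
\frac1\alpha=\frac{(m+q)^2}{m+q^2}.\tag{9}
$$

As $q$ ranges over $(0,1]$, the right side ranges over $(n-1,n]$. These families therefore cover every $\alpha<1$.

Following Stieltjes [8], let $P=\prod_{j\le m}(Z-A_j)$. The first $m$ equilibrium conditions say that $\mathcal LP$ vanishes at the roots of $P$, where

$$
\mathcal L=Z(Z-1)\,\partial_Z^2+[2\beta(Z-1)+2qZ]\,\partial_Z .
$$

The last condition then follows from $\sum_jA_j\partial_jW_S=\gamma_S=0$.

On monomials, this operator gives

$$
\mathcal LZ^k=e_kZ^k-k(k-1/\alpha)Z^{k-1},\qquad e_k=k(k+2q-1/\alpha).\tag{10}
$$

Equation (9) implies

$$
m+2q-\frac1\alpha=\frac{q^2(m+2q-1)}{m+q^2}>0 .
$$

Hence $e_m-e_k=(m-k)(m+k+2q-1/\alpha)>0$ for $0\le k<m$, and $\mathcal LP=e_mP$ has a unique monic solution of degree $m$.

The roots of this solution form an admissible configuration:

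- Since $1/\alpha>m$, the recursion in (10) gives $P(0)\ne0$.
- The indicial exponents at $Z=1$ are $0$ and $1-2q<1$, so $P(1)\ne0$.
- All other finite points are regular points of the equation, so the roots are simple.

This equilibrium is nondegenerate. A null direction that fixes $A_n$ gives a variation $\delta P$ of degree below $m$, such that $(\mathcal L-e_m)\delta P$ vanishes at all $m$ roots. Thus $(\mathcal L-e_m)\delta P=0$. Since $e_k\neq e_m$ for $k<m$, we obtain $\delta P=0$.

The second coefficient of $P$ gives $\sum_{j\le m}A_j=m(m-1/\alpha)/(2m-1+2q-1/\alpha)$. Substituting (9), we find

$$
M_1=\frac{q\,(q-1)\,[2q^2+2mq+m(m+1)]}{m(m-1)+2q^2(m-1+q)} .\tag{11}
$$

The dipole moment is therefore nonzero for $q<1$. For $q=1$ we have $\alpha=1/n$, and the equilibrium is the regular polygon formed by the $n$th roots of unity.

Now allow general charges $q_1,\dots,q_n$, with $\alpha$ fixed by Eq. (1). The complex pairs $(q,A)$ that are nondegenerate equilibria with $A_n=1$ and $M_1\ne0$ are defined by polynomial equations and inequations. By Chevalley's theorem, their projection to charge space is a constructible set. The example above and the implicit function theorem show that this projection contains an open set. It therefore contains the complement of an algebraic hypersurface. Thus almost every positive charge vector has a nondegenerate equilibrium with $M_1\ne0$.

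### B. Effect of the distant vortices

Let $y$ denote the positions of the remaining $N-n\ge1$ vortices, and define $V(Z)=\prod_{k>n}(1-Z/Z_k)^{q_k}$. When $S$ is near the apex,

$$
W=W_S+W_0(y)+\sum_{j\le n}q_j\ln V(Z_j),
$$

where $W_0$ depends only on $y$.

Fix a nondegenerate equilibrium $A$. Set $\mu_j=q_j|A_j|^{2/\alpha}$ and $\mu=\sum_j\mu_j$, and write

$$
Z_j=\lambda A_je^{u_j},\qquad \lambda=e^{\ell},\qquad\sum_j\mu_ju_j=0 .
$$

Here $\lambda$ describes the size and orientation of the cluster, and $u\in\mathbb C^{n-1}$ describes its shape. We use coordinates for $u$ that are orthonormal with respect to $\sum_j\mu_j|u_j|^2$.

By resonance, $W_S$ depends only on $u$. The coupling to the distant vortices is holomorphic in $(\lambda,u,y)$ and vanishes at $\lambda=0$. Nondegeneracy then gives a holomorphic solution $u_*(\lambda,y)=O(\lambda)$ of $\partial_uW=0$. We claim that, in the two cases below,

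$$
\partial_\ell W\big|_{u=u_*}=K(y)\,\lambda^p+O(\lambda^{p+1}),\qquad p\alpha<2 .\tag{12}
$$

**Nonzero dipole moment.** Direct expansion gives $p=1$ and $K=-M_1\sum_{k>n}q_k/Z_k$.

**Identical vortices.** Here $\alpha=1/n$, $2\beta=1-n$, and all $\mu_j=1$. At $u=u_*$, all the derivatives $Z_j\partial W/\partial Z_j$ with $j\le n$ equal one number $\nu$, and $\partial_\ell W=n\nu$. With $\Pi(Z)=\prod_{j\le n}(Z-Z_j)$, this means

$$
\beta+\frac{Z_j\Pi''(Z_j)}{2\Pi'(Z_j)}+\frac{Z_jV'(Z_j)}{V(Z_j)}=\nu .
$$

Integrate $Z^{n-1}/(V\Pi)^2$ around a fixed small circle that encloses the cluster. The preceding relation evaluates the residues at the double poles, giving

$$
\oint\frac{dZ}{2\pi i}\,\frac{Z^{n-1}}{V^2\Pi^2}
=-2\nu\sum_{j\le n}\frac{Z_j^{\,n-2}}{V(Z_j)^2\,\Pi'(Z_j)^2}.
$$

As $\lambda\to0$, we have $\Pi\to Z^n$. The left side is then $h_n+O(\lambda)$, where $h_n$ is the coefficient of $Z^n$ in $V^{-2}$. Since $Z_j=\lambda A_j[1+O(\lambda)]$ with $A_j^n=1$, the sum on the right is $[1+O(\lambda)]/(n\lambda^n)$. Therefore

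$$
p=n,\qquad K=-\tfrac12n^2h_n .\tag{13}
$$

In both cases $K\neq0$ at a configuration $y_0$ of distinct positive vortices on the ray $Z>0$. For the second case, note that all Taylor coefficients of $V^{-2}$ are then positive.

### C. Motion into the apex

Define $\epsilon=|\lambda|$ and $\rho=\epsilon^{1/\alpha}$. Introduce a new time by $d\tau=\alpha^2dt/\rho^2$, and let a prime now denote $d/d\tau$. In the variables $w_j=\ln Z_j$, Eq. (2) becomes

$$
w_j'=\frac{i}{\mu_j}\,e^{-2\operatorname{Re}u_j/\alpha}\;\overline{\partial W/\partial w_j},\qquad j\le n .\tag{14}
$$

The distant vortices have bounded velocities, so $y'=O(\epsilon^{2/\alpha})=o(\epsilon^p)$.

Put $v=u-u_*(\lambda,y)$, and consider the region $|v|\le2\epsilon^p$. There $u=O(\epsilon)$, and

$$
\partial_\ell W=K\lambda^p+O(\epsilon^{p+1}),\qquad \partial_uW=Bv+O(\epsilon^{p+1}),
$$

where $B$ is the invertible Hessian of $W_S$ at $u=0$. The exponential in (14) is $1+O(\epsilon)$. The motion of $u_*$ contributes only $O(\epsilon^{p+1})$ to $v'$.

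Define an angle $\psi$ by $K\lambda^p=-i|K|\epsilon^pe^{i\psi}$. Uniformly in this region, we obtain

$$
\begin{aligned}
\epsilon'/\epsilon&=-(|K|/\mu)\,\epsilon^p\cos\psi+o(\epsilon^p),\\
\psi'&=p\,(|K|/\mu)\,\epsilon^p\sin\psi+o(\epsilon^p),\\
v'&=i\,\overline{Bv}+o(\epsilon^p).
\end{aligned}\tag{15}
$$

The real-linear map $v\mapsto i\overline{Bv}$ is the gradient of $\frac12\operatorname{Im}(v^{T}Bv)$. It is therefore symmetric, and it is invertible. Split $v=v_++v_-$ orthogonally according to the signs of its eigenvalues.

We now use Ważewski's retraction argument [9] in the region

$$
0<\epsilon\le\epsilon_0,\qquad|\psi|\le\pi/4,\qquad|v_\pm|\le\epsilon^p ,
$$

with $\epsilon_0$ small. Inside it, $\epsilon'\asymp-\epsilon^{p+1}$. The physical time spent there is at most

$$
C\int_0^{\epsilon_0}\epsilon^{2/\alpha-p-1}\,d\epsilon=O(\epsilon_0^{2/\alpha-p}).\tag{16}
$$

Consequently $y$ stays near $y_0$, and $K$ stays away from zero.

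The bound $\epsilon^p$ changes at the rate $O(\epsilon^{2p})$, while on the faces $|v_\pm|=\epsilon^p$ the norms $|v_\pm|$ change at a rate of order $\epsilon^p$. Equations (15) thus show that trajectories cross $|v_-|=\epsilon^p$ strictly inward. They cross $|v_+|=\epsilon^p$ and $|\psi|=\pi/4$ strictly outward.

Start from $\epsilon=\epsilon_0$, $y=y_0$ and $v_-=0$. Let $(\psi,v_+/\epsilon^p)$ range over its allowed set, which is a closed topological ball. If every trajectory left the region, its value of $(\psi,v_+/\epsilon^p)$ at the exit would depend continuously on the initial point. This map would retract the ball onto its boundary, which is impossible.

Some trajectory therefore remains in the region for all $\tau>0$. Along it $\epsilon\to0$, and by (16) this happens at a finite physical time $T$.

On this trajectory,

$$
\frac{d\psi}{d\ln(1/\epsilon)}=p\tan\psi+o(1).
$$

A solution that stays within $|\psi|\le\pi/4$ must tend to zero. Integrating the first of Eqs. (15) now gives the collapse law

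$$
r_j\sim|A_j|^{1/\alpha}\left[\frac{(2-p\alpha)\,\alpha|K|}{\mu}\,(T-t)\right]^{1/(2-p\alpha)},\tag{17}
$$

where $K$ is evaluated at the final positions of the distant vortices.

### D. Special cases

For $p=1$, the exponent in (17) is $1/(2-\alpha)$, so the bound (7) is attained. This case includes almost every resonant set.

The family (9) gives a collapse for every $\alpha<1$, with $N=\lceil1/\alpha\rceil+1$. No single-scale collapse uses fewer vortices, because Eq. (1) implies $|S|\ge1/\alpha$.

The case $m=1$ includes every resonant positive pair, up to a common factor in the charges. Together with Sec. III B, this proves the criterion for three vortices. Applied to the smallest and largest charges at $\alpha=\alpha_*$, it also proves that the threshold of Sec. III C is sharp. Results 1–3 are now established.

For identical vortices, Eq. (17) reduces to $r_j\sim\frac12|h_n|(T-t)$. A single distant vortex with final radius $r_0$ has $|h_n|=(n+1)/r_0$. Restoring units, we find

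$$
r_j\sim\frac{(n+1)\hbar}{2Mr_0}\,(T-t).\tag{18}
$$

In particular, three identical vortices admit a singularity only for $\alpha=1/2$, where $r_j\sim3\hbar(T-t)/(2Mr_0)$.

An exact limit provides a check. The cone $\alpha=1/n$ covers the plane $n$ times, so each planar motion lifts to a symmetric motion with $n$ times as many vortices. Let a planar vortex cross the origin while a second one is at $z_0$. Then $V=1-Z^n/z_0$ and $h_n=2/z_0$, and Eq. (17) returns the correct planar speed $1/|z_0|$. This elementary example needs $2n$ vortices, whereas Eq. (18) needs only $n+1$.

## V. Vortices with both signs

### A. Two vortices

Let $G=|Z_1-Z_2|/|Z_1Z_2|^{1/2}$ and $\phi_{12}=\phi_1-\phi_2$. Equation (4) gives

$$
\frac{d\,r_1^2}{dt}=-\frac{2\alpha q_2\sin\phi_{12}}{G^2},\tag{19}
$$

with a similar equation for $r_2$. Since $|\sin\phi_{12}|\le G$, both rates are bounded by $C/G$.

First, the vortices cannot escape to infinity in finite time. If $q_1+q_2\neq0$, conservation of $L$ either bounds the radii or keeps $r_1/r_2$ away from $1$ at large radii. In the latter case $G$ is bounded below there. If $q_1+q_2=0$, conservation of $H$ fixes $G^2r_1r_2$, so $|dr_j^2/dt|\le C\sqrt{r_1r_2}$.

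A singularity must therefore have a finite singular configuration as a limit point. The energy excludes a collision away from the apex, and it excludes the arrival of only one vortex at the apex. Both must approach the apex, which requires $L=0$. The charges then have opposite signs, and $r_1/r_2$ is constant.

For a neutral pair, $r_1=r_2$ and $G\le2$. The constancy of $G^2r_1r_2$ then keeps the pair away from the apex. For any other pair, $r_1\neq r_2$, and

$$
H=\alpha\gamma_{\{1,2\}}\ln r_2+q_1q_2\ln|1-Z_1/Z_2|+\text{const}.
$$

The second term is bounded, so the pair must be resonant. In that case $\phi_{12}$ is constant, and Eq. (19) makes $r_1^2$ linear in time.

Two vortices therefore collapse exactly when they are resonant, $L=0$, and $q_2\sin\phi_{12}>0$. Resonance with opposite signs requires $\alpha>1$; an example is $(q_1,q_2)=(2,-1)$ with $\alpha=5$. A singly quantized pair never collapses on any cone.

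### B. Three singly quantized vortices

Take $\alpha=3$ and charges $(1,1,-1)$, which are resonant. Choose $Z_3=1$, and define

$$
a=\frac{Z_1+1}{Z_1-1},\qquad b=\frac{Z_2+1}{Z_2-1}.
$$

Equation (2) becomes $2iz_j\dot{\bar z}_j=F_j$, with

$$
F_1=2+3\,\frac{a^2-1}{b-a},\qquad F_2=2-3\,\frac{b^2-1}{b-a},\qquad F_3=F_1+F_2=4-3(a+b).
$$

If $F_j=r_j^2F_3$ initially, the motion is self-similar. Explicitly, $z_j(t)=\Lambda(t)z_j(0)$ with $|\Lambda|^2=1+t\operatorname{Im}F_3$.

Set $r_{1,2}^2=(1\pm\sigma)/2$. The conditions for self-similarity are

$$
3(a^2+b^2-2)=\sigma(b-a)[4-3(a+b)],\tag{20}
$$

$$
\Big|\frac{a+1}{a-1}\Big|^2=\Big(\frac{1+\sigma}2\Big)^3,\qquad
\Big|\frac{b+1}{b-1}\Big|^2=\Big(\frac{1-\sigma}2\Big)^3 .\tag{21}
$$

At $\sigma=0$, Eq. (21) places $a$ and $b$ on the circle with center $-9/7$ and radius $4\sqrt2/7$. Equation (20) has the solution $a=\bar b=(-9+4\sqrt2\,i)/7$.

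The tangents to the circle at these two points are real. The linearization of $a^2+b^2$ is $2a\,\delta a+2\bar a\,\delta b$, which is invertible as a map of real $(\delta a,\delta b)$. The solution therefore continues to small $\sigma\neq0$.

It remains to show that $s=a+b$ is then not real. Suppose it were. The nonreal number $d=b-a$ would solve the real quadratic

$$
\tfrac32(d^2+s^2-4)=\sigma(4-3s)\,d ,
$$

so that $|d|^2=s^2-4$. It follows that $4|a\pm1|^2=2(s\pm2)(s-\operatorname{Re}d)$. The same identity holds for $b$ with $d\to-d$. Both left sides of (21) would then equal $(s+2)/(s-2)$, forcing $\sigma=0$.

Hence $\operatorname{Im}F_3\ne0$. Either this configuration or its mirror image collapses onto the apex, which completes result 4.

## VI. Outlook and conclusions

### A. Open cases

Our classification is complete for two vortices, for three vortices of one sign, and for any number of identical vortices with $\alpha>1/2$. For identical vortices on any cone, it also shows that $n\ge2$ of them can collapse on a single scale exactly when $\alpha=1/n$ and $N>n$.

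We have not decided whether four or more identical vortices can collapse on several scales when $\alpha<1/2$ and $1/\alpha$ is not an integer. The innermost group can then have several comparable frequencies, and the one-phase argument of the Appendix does not apply. We also leave open the exceptional resonant charges on the hypersurface of Sec. IV A, apart from the explicit families treated there.

All these statements concern point vortices. In a real film they apply until a separation becomes comparable to the healing length.

### B. Comparison with previous work

The closest work is Ref. [4], from which we take the complex potential and the self-induced velocity. The force on a vortex near the apex of a cone with general angle appears in Ref. [3]. Static defect energies on ordinary and hyperbolic cones are studied in Refs. [6,10].

Planar collapse is classical and needs charges of both signs [11]. Drivas, Khanikati and Khanikati [12] recently extended the three-vortex collapse to smooth surfaces, and Yang [13] constructed it inside a quadrant. These motions are asymptotically self-similar, with radius proportional to $(T-t)^{1/2}$. For positive charges, Ref. [14] excludes collapse onto the boundary of a disk or a half-plane.

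We know of no earlier collapse criterion for like-signed vortices on a cone. The mechanism of Sec. IV also differs from the planar one. It requires an outside vortex, and Eq. (7) shows that it can never follow the square-root law.

For integer $\alpha$, motion on the cone is planar motion with $\alpha$-fold symmetry. In that case the two-vortex collapse of Sec. V A is the known collapse of two rings [15,16]. The example of Sec. V B corresponds to three planar rings, a class studied by O'Neil [17], and we claim no priority for its planar version.

### C. Conclusions

A single vortex stays at a fixed distance from the apex, and any number of like-signed vortices avoid the apex of an ordinary cone. Identical vortices continue to avoid it for every total angle below $4\pi$, even though the apex attracts them once the angle exceeds $2\pi$. At $4\pi$ this protection fails.

The special values $\alpha=1/n$ have a simple interpretation. A vortex of charge $n$ at the apex has a logarithmic energy proportional to $\alpha n^2$, which equals that of $n$ separate vortices precisely when $\alpha=1/n$. The merger then costs no logarithmic energy, and a distant vortex can absorb the angular momentum.

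## Appendix: The adiabatic barrier

Let $\alpha<1$ and all $q_j>0$. Suppose that $\delta\to0$ as $t\to T<\infty$, with $\Delta\ge\delta^{1-\kappa}$. By continuity, the same two points realize $\delta$ near $T$. We construct an invariant to high order, following the idea of Kruskal [18] but with estimates suited to a singular limit.

There are two cases.

1. The two points are vortex 1 and the apex. Take $I=q_1r_1^2/2$ and $\varphi=\theta_1$. Let $x$ collect the flat coordinates of the other vortices.
2. The two points are vortices 1 and 2. Take $I=q_1q_2|z_1-z_2|^2/[2(q_1+q_2)]$ and $\varphi=\arg(z_1-z_2)$. Let $x$ collect their center of charge and the other vortices.

A change of flat chart rotates coordinates and shifts $\varphi$ by a constant, which affects none of the steps below.

In both cases $I\propto\delta^2$, and $\dot f=\{f,H\}$ with

$$
\{f,f'\}=\partial_\varphi f\,\partial_If'-\partial_If\,\partial_\varphi f'+\{f,f'\}_x .
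$$

The bracket in $x$ has constant coefficients. The Hamiltonian takes the form

$$
H=a_0\ln I+H_1(x)+R(I,\varphi,x),\tag{A1}
$$

where $R$ vanishes as $\delta\to0$ at fixed $x$. The nonzero constant $a_0$ is $\alpha\beta q_1^2/2$ in the first case and $q_1q_2/2$ in the second.

Work in the region where $\delta$ is small, and where the points of $x$ lie at least $\frac12\delta^{1-\kappa}$ from one another and from the apex. This region contains the trajectory near $T$ and is invariant under shifts of $\varphi$. Let $\mathcal A_s$ be the class of smooth functions on it that satisfy

$$
|(I\partial_I)^i\,\partial_\varphi^j\,\partial_x^kf|\le C_{ijk}\,\delta^{\,s-(1-\kappa)k}\quad\text{for all }i,j,k\ge0 .
$$

The terms $H_1$ and $R$ are real parts of holomorphic functions. Away from the closest pair, these functions extend to polydisks of radius $c\,\delta^{1-\kappa}$, on which their first derivatives in $x$ are $O(\delta^{-(1-\kappa)})$. In addition, $R=O(\delta^{\alpha\kappa})$ in the first case and $R=O(\delta^\kappa)$ in the second.

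Cauchy's estimates therefore give $R\in\mathcal A_\eta$, with $\eta=\alpha\kappa$. They also show that $H_1$ satisfies the bounds for $s=0$ whenever $k\ge1$. Counting powers of $\delta$, we find

$$
\{\mathcal A_s,\mathcal A_{s'}\}\subset\mathcal A_{s+s'-2},\qquad
\{H_1,\mathcal A_s\}\subset\mathcal A_{s-2+2\kappa}.\tag{A2}
$$

We now remove the dependence on $\varphi$ order by order. Suppose that

$$
H^{(m)}=a_0\ln I+H_1+\bar R_m+R_m ,
$$

where $\bar R_m\in\mathcal A_\eta$ is independent of $\varphi$ and $R_m\in\mathcal A_{m\eta}$. Equation (A1) is the case $m=1$.

Let $\langle\cdot\rangle$ denote the average over $\varphi$. Choose $\chi_m\in\mathcal A_{2+m\eta}$ with zero average and

$$
\partial_\varphi\chi_m=\frac{I}{a_0}\,\big(R_m-\langle R_m\rangle\big).
$$

The operator $X_m=\{\,\cdot\,,\chi_m\}$ maps $\mathcal A_s$ into $\mathcal A_{s+m\eta}$, and

$$
X_m(a_0\ln I)=-\big(R_m-\langle R_m\rangle\big).
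$$

By (A2), all other corrections in $e^{X_m}H^{(m)}$ belong to $\mathcal A_{(m+1)\eta}$. Thus $H^{(m+1)}=e^{X_m}H^{(m)}$ has the same form, with a remainder of the next order.

No convergence is needed here. Each $X_m$ is a derivation of the bracket and raises the order. Hence $e^{X_m}$ is invertible and preserves brackets as a formal series, and only finitely many terms contribute below any fixed order.

After finitely many steps, the composite transformation $\mathcal T$ makes $\mathcal TH$ independent of $\varphi$ modulo $\mathcal A_2$. Therefore

$$
\{\mathcal T^{-1}I,H\}=\mathcal T^{-1}\{I,\mathcal TH\}\in\mathcal A_2 .
$$

Let $J$ be the finite sum obtained from $\mathcal T^{-1}I$ by dropping the terms in $\mathcal A_4$. Since $\{\mathcal A_4,H\}\subset\mathcal A_2$, this smooth function satisfies

$$
J=I\,[1+O(\delta^\eta)],\qquad|\dot J|\le C\delta^2\le CJ .
$$

It follows that $J(t)\ge J(t_0)\,e^{-C(t-t_0)}$, which contradicts $\delta\to0$ at a finite time.
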